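\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{ques}{Question}

\newenvironment{proof}{\par\medskip\noindent{\sc Proof.}\ \ignorespaces}
{\hfill$\square$\par\medskip}

\newcommand{\E}{{\bf E}}
\newcommand{\pr}{{\bf P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tv}{d_{\rm TV}}

\title{A random walk that avoids its barycenter\\ has exponent $3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A planar random walk is forbidden to step into the triangle spanned by its
starting point, its present position and the barycenter of its past. We show
that it escapes in a limiting direction with exponent $3/4$, as conjectured by
da Costa, Menshikov, Shcherbakov and Wade, and we identify its scaling limit.
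For a $d$-dimensional version of the walk the exponent is $(d+1)/(2d)$.
\end{abstract}

\section{Introduction}

Let $x_0$ be the origin $o$ of the plane. Given $x_0,\ldots,x_n$, let
$g_n=(x_1+\cdots+x_n)/n$ be the barycenter of the path, with $g_0=o$. Choose
$x_{n+1}$ uniformly from the unit circle about $x_n$, leaving out the
directions that point into the triangle $ox_ng_n$. If the triangle is
degenerate, which a.s.\ happens only for $n=0,1$, nothing is left out. This is
the {\bf barycentric excluded-volume walk}, a coarse model of a polymer that
cannot pass through its own bulk.

The model arose in discussions with Francis Comets in 2008 and was published by
da Costa, Menshikov, Shcherbakov and Wade. From simulations and a heuristic
argument they conjectured \cite[(1.2) and Section 5]{DMSW} that a.s.
\begin{equation}\label{conj}
 \frac{\log|x_n|}{\log n}\to\frac34,\qquad \frac{x_n}{|x_n|}\to\Theta,
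\end{equation}
where $\Theta$ is a uniform unit vector. They describe the behavior of the walk
as entirely open. They prove the exponent $3/4$ for a simplified process, in
which the axis of escape is fixed in advance and the transverse coordinate is
assumed to be a martingale. Bre\v sar, da Costa, Mijatovi\'c and Wade
\cite{BCMW} prove a limit law for a diffusion version of that process. The
difficulty in the actual walk is that the axis has to emerge from the path, and
that the transverse motion feels the drift it creates.

Two related models are better understood. If a repulsion from $g_n$ of a
prescribed strength is imposed, then the rate of escape is known \cite{CMVW}.
If the walk avoids its whole convex hull, then it has positive lim sup speed,
by a theorem of Angel, Benjamini and Vir\'ag \cite{ABV}; see also \cite{Z} and
\cite{CMW}. We take our main idea from \cite{ABV}. There, as here, the outward
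drift is governed by an angle that may be close to $0$. Their remedy is to
guess an expected hitting time, and to build a Lyapunov function from the
distance together with truncated terms that reward the opening of the angle.
What these terms lose at the truncation is paid for by the drift of the
distance.

In Section \ref{escape} we construct a function of this kind and obtain a sharp
lower bound on $|x_n|$. Section \ref{angular} gives the matching upper bound
and the limiting direction, which proves (\ref{conj}). Both sections apply to a
class of walks in any dimension, and they determine all positive moments of
$|x_n|$ up to constants. In Section \ref{limit} we show that the planar path,
scaled by $n^{3/4}$ along $\Theta$ and by $n^{1/2}$ across it, converges to a
self-similar process given by an explicit stochastic differential equation.

\section{The rate of escape}\label{escape}

Let $x_n$ be a process in $\R^d$, $d\ge2$, started at $o$ and adapted to a
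filtration $\{\F_n\}$. We write $\E_n$ for expectation given $\F_n$,
$\|\cdot\|_p$ for the $L^p$ norm, $\Delta a_n=a_{n+1}-a_n$, and
$\hat x=x/|x|$, with $\hat 0=0$. Set
$$
 \xi_n=\Delta x_n,\quad m_n=\E_n\xi_n,\quad z_n=x_n-g_n,\quad
 R_n=|x_n|,\quad D_n=|z_n|.
$$
Let $\alpha_n\in[0,\pi]$ be the angle between $x_n$ and $z_n$, or $0$ if one of
them vanishes. This is the angle of the triangle at $x_n$. We call the process
a {\bf bisector walk of order} $\gamma\ge1$ if for some $\kappa>0$ the
following hold a.s.\ for all $n$.
\begin{itemize}
\item[(i)] $|\xi_n|\le1$, and $\E_n(u\cdot\xi_n)^2\ge\kappa$ for every unit
vector $u$.
\item[(ii)] $\kappa\alpha_n^\gamma\le|m_n|\le\alpha_n^\gamma/\kappa$, and if
$\alpha_n>0$ then $m_n$ makes the angle $\alpha_n/2$ with both $x_n$ and $z_n$.
\end{itemize}
The walk of the introduction has order $1$, since its drift points along the
bisector and has length $\sin(\alpha_n/2)/(\pi-\alpha_n/2)$. In $\R^d$ one can
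take steps uniform on the unit sphere with the smallest cap containing
$-\hat x_n$ and $-\hat z_n$ removed. This gives a walk of order $d-1$. Put
$$
 \nu=\frac{2+\gamma}{2+2\gamma}\in\Big(\frac12,\frac34\Big],
$$
so that $\nu=3/4$ and $\nu=(d+1)/(2d)$ in these two examples. Positive
constants $c,C$ may change from line to line. They may depend on
$d,\gamma,\kappa$, and on the exponent $p$ when there is one.

\begin{thm}\label{lower}
For a bisector walk of order $\gamma$ and all $p\ge1$, $n\ge1$,
$$
 \Big\|\frac1{1+\min(R_n,D_n)}\Big\|_p\le Cn^{-\nu}.
$$
\end{thm}

We will bound the time it takes $D$ to double, uniformly over the past. Two
things can make the drift small. The walker may be close to the line $og$, and
then we must wait for it to diffuse away. Or $g$ may be so close to $o$ that
the triangle is thin wherever the walker goes, and then we must wait for it to
drag $g$ along. The Lyapunov function has one correction term for each case.

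\begin{proof}
Let $v_n=nz_n$. The definition of $g_n$ gives, for $n\ge1$,
\begin{equation}\label{rec}
 \Delta v_n=n\xi_n,\qquad \Delta g_n=\frac{v_{n+1}}{n(n+1)}.
\end{equation}
Let $h_n=|m_n|\cos(\alpha_n/2)$. By (ii), and since $\gamma\ge1$,
\begin{equation}\label{radial}
 m_n\cdot\hat x_n=m_n\cdot\hat z_n=h_n\ge\kappa\sin^\gamma\alpha_n.
\end{equation}
In particular $R_n$ and $|v_n|$ are submartingales. We use the exterior product
$a\wedge b$, with the Euclidean norm
$|a\wedge b|^2=|a|^2|b|^2-(a\cdot b)^2$; in the plane it is the determinant.
Two more consequences of (ii) are
\begin{equation}\label{signs}
 |g_n\cdot m_n|\le|g_n|h_n,\qquad (g_n\wedge z_n)\cdot(g_n\wedge m_n)\ge0.
\end{equation}
The first holds because $g_n\cdot m_n=(R_n-D_n)h_n$. For the second, note that
$g_n\wedge x_n=g_n\wedge z_n=x_n\wedge z_n$. If this is not zero, then
$0<\alpha_n<\pi$ and $m_n$ is a positive combination of $x_n$ and $z_n$.

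Fix a large $n$ and consider times $n\le k\le2n$. Put $y_k=v_k/n$, so that
$\Delta y_k=(k/n)\xi_k$ and $D_k\le|y_k|\le2D_k$.

Here is a guess at the time $T$ that $|y|$ needs to go from $L$ to $2L$.
Suppose that $g$ starts at $o$. In time $T$ it moves by about $b=TL/n$, while
the walker moves about $\sqrt T$ away from the line $og$. The angle is then
about $b\sqrt T/L^2=T^{3/2}/(nL)$, and the resulting drift should be $L/T$.
Accordingly, we define $T=T(L)$ by
\begin{equation}\label{T}
 \Big(\frac{T^{3/2}}{nL}\Big)^\gamma=\frac LT,\qquad\mbox{that is,}\qquad
 T=n\Big(\frac L{n^\nu}\Big)^a,\quad a=\frac{2+2\gamma}{2+3\gamma}.
\end{equation}
Note that $a>2/3$ and $a\nu\le3/5$. Thus $n^{2/5}\le T\le n$ when
$1\le L\le n^\nu$.

Now fix $L\in[8,n^\nu]$, let $b=TL/n$, and set
$$
 N_k=\sqrt{|g_k|^2+b^2},\qquad e_k=\frac{g_k}{N_k},\qquad
 q_k=\frac{e_k\wedge y_k}{\sqrt T},\qquad F(q)=\frac{|q|^2}{1+|q|^2}.
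$$
Our function is $f=Mf_1+f_2+f_3$, where $M$ is a constant to be chosen and
$$
 f_1=|y_k|/L,\qquad f_2=F(q_k),\qquad f_3=e_k\cdot y_k/L.
$$
When $|y_k|\le3L$ we have $|f|\le3M+4$. We claim that
\begin{equation}\label{drift}
 \E_k\Delta f\ge c/T\qquad\mbox{if } L/2\le|y_k|\le2L \mbox{ and } n\le k<2n.
\end{equation}
Assume these conditions. Then $L/4\le|y_{k+1}|\le3L$, and by (\ref{rec}),
\begin{equation}\label{dg}
 \Delta g_k=s_ky_{k+1}\ \mbox{ with }\ \frac1{4n}\le s_k\le\frac1n,
 \qquad |\Delta N_k|\le|\Delta g_k|\le\frac{3b}T\le\frac{3N_k}T.
\end{equation}

{\it The distance term.} Since $L\le nN_k/T$ and $T\le n$, we have
$R_k\le|g_k|+2L\le3nN_k/T$. Also
$R_k|y_k|\sin\alpha_k=|g_k\wedge y_k|=N_k\sqrt T|q_k|$. Therefore
$\sin\alpha_k\ge|q_k|T^{3/2}/(6nL)$, and (\ref{radial}) and (\ref{T}) give
\begin{equation}\label{f1}
 \E_k\Delta f_1\ge\frac{h_k}L\ge\frac{\kappa\,6^{-\gamma}|q_k|^\gamma}T.
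\end{equation}

{\it The angle term.} As $\Delta g_k$ is parallel to $y_{k+1}$, we have
$g_{k+1}\wedge y_{k+1}=g_k\wedge y_{k+1}$. Hence
$$
 q_{k+1}=\frac{N_k}{N_{k+1}}(q_k+\zeta),\qquad
 \zeta=\frac{e_k\wedge\Delta y_k}{\sqrt T}.
$$
Here $|\zeta|\le2/\sqrt T$. Applying (i) to a unit vector orthogonal to $e_k$
gives $\E_k|\zeta|^2\ge\kappa|e_k|^2/T$. The function $F$ is Lipschitz, so by
(\ref{dg}), replacing $F(q_{k+1})$ by $F(q_k+\zeta)$ costs at most
$C(|q_k|+|\zeta|)/T$. The Hessian of $F$ is Lipschitz and equals twice the
identity at $0$, so
$$
 F(q_k+\zeta)-F(q_k)\ge\nabla F(q_k)\cdot\zeta+|\zeta|^2
 -C(|q_k|+|\zeta|)|\zeta|^2.
$$
Since $\nabla F(q)$ is a positive multiple of $q$, the first term on the right
has nonnegative conditional mean by (\ref{signs}). Thus
\begin{equation}\label{f2}
 \E_k\Delta f_2\ge\frac{\kappa|e_k|^2-C|q_k|-CT^{-1/2}}T.
\end{equation}

{\it The barycenter term.} We have
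$L\Delta f_3=\Delta e_k\cdot y_{k+1}+e_k\cdot\Delta y_k$. The last term has
conditional mean at least $-2h_k$, by (\ref{signs}). The Jacobian of the map
$g\mapsto g/N$, where $N=(|g|^2+b^2)^{1/2}$, is symmetric with least eigenvalue
$b^2/N^3$. On the segment from $g_k$ to $g_{k+1}$ we have $N\le2N_k$.
Integrating along this segment and using (\ref{dg}), we get
$$
 \Delta e_k\cdot y_{k+1}\ge s_k|y_{k+1}|^2\frac{b^2}{8N_k^3}
 \ge\frac{L^2b^2}{512\,nN_k^3}.
$$
Since $L/n=b/T$, it follows that
\begin{equation}\label{f3}
 \E_k\Delta f_3\ge\frac{(b/N_k)^3}{512\,T}-\frac{2h_k}L.
\end{equation}

Now $|e_k|^2+(b/N_k)^2=1$, so the positive terms in (\ref{f2}) and (\ref{f3})
add up to at least $3c_0/T$ for a constant $c_0>0$. For $M\ge2$ we obtain
$$
 T\,\E_k\Delta f\ge3c_0-CT^{-1/2}-C|q_k|+(M-2)\kappa\,6^{-\gamma}|q_k|^\gamma.
$$
For large $n$ the second term is at least $-c_0$. Since $\gamma\ge1$, we can
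choose $M$ so that the last two terms add up to at least $-c_0$ for every value
of $q_k$. This proves (\ref{drift}).

By (\ref{radial}) and (i), $|y_k|$ is a submartingale and
$\E_k\Delta|y_k|^2\ge\kappa$. So Lemma \ref{exit} below applies to $r_k=|y_k|$,
with $L_*=n^\nu$. Let $V_n=\max_{k\le n}|v_k|/n$. Using the lemma on the time
interval from $\lfloor n/2\rfloor$ to $2\lfloor n/2\rfloor$, we get
\begin{equation}\label{small}
 \pr[V_n<L]\le C\exp\big(-c(n^\nu/L)^a\big)\qquad\mbox{for all }n,L\ge1.
\end{equation}
The cases of bounded $n$ and of $L\ge cn^\nu$ are covered by increasing $C$.

It remains to pass from the maximum to the final value. Let
$$
 J_n=(V_n-D_n)+\Big(\max_{k\le n}R_k-R_n\Big).
$$
For $k\le n$, both $|v_k|/n$ and $R_k$ are submartingales with steps bounded by
$1$. The maximal form of Azuma's inequality, applied to their martingale parts,
gives $\pr[J_n\ge t]\le Ce^{-ct^2/n}$. Since $|g_k|\le\max_{j\le k}R_j$,
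\begin{equation}\label{DR}
 D_n\le V_n\le2\max_{k\le n}R_k\le2R_n+2J_n.
\end{equation}
So $\min(R_n,D_n)\ge V_n/2-J_n$, and
$$
 \pr[\min(R_n,D_n)<L]\le C\exp\big(-c(n^\nu/L)^a\big)+Ce^{-cL^2/n}.
$$
At $L_0=n^{\nu/2+1/4}$ both terms decay faster than any power of $n$. Using the
bound at $\max(L,L_0)$, we find that the probability is at most $C(L/n^\nu)^p$
for every $p$ and all $L\ge1$. The theorem follows by integration.
\end{proof}

The following lemma turns a drift estimate on each annulus into a bound on the
time needed to leave a ball.

\begin{lemma}\label{exit}
Let $r_k$, $n\le k\le2n$, be a nonnegative submartingale with
$|\Delta r_k|\le2$ and $\E_k\Delta(r_k^2)\ge\kappa$. Let $T(L)=T(1)L^a$, where
$T(1)\ge1$ and $a\ge2/3$. Suppose that for every $L\in[8,L_*]$ there is an
adapted process $f$ such that
\begin{align*}
 |f_k|&\le C_0 &&\mbox{when } r_k\le3L,\\
 \E_k\Delta f_k&\ge c_0/T(L) &&\mbox{when } L/2\le r_k\le2L\mbox{ and }k<2n.
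\end{align*}
Then for some $c=c(\kappa,c_0,C_0)>0$ and all $L\in[1,L_*]$,
$$
 \pr\Big[\max_{n\le k\le2n}r_k<L\Big]\le2e^{-cn/T(L)}.
$$
\end{lemma}

\begin{proof}
Given $k$, let $\sigma$ be the first time $j\ge k$ at which $r_j\ge L$ or
$j=2n$. Let $\tau(L)\le n$ be the least constant such that
$\E_k[\sigma-k]\le\tau(L)$ a.s.\ for all $k\in[n,2n]$. The same bound then
holds when $k$ is a stopping time. Optional stopping for $r_j^2-\kappa j$ gives
\begin{equation}\label{crude}
 \tau(L)\le(L+2)^2/\kappa.
\end{equation}

Let $8\le L\le L_*$, and let $\sigma'$ be the first time $j\ge\sigma$ at which
$r_j\notin(L/2,2L)$ or $j=2n$. Optional stopping for $f$ gives
$\E_\sigma[\sigma'-\sigma]\le C_1T(L)$, where $C_1=2C_0/c_0$. Call the attempt
a failure if $\sigma'<2n$ and $r_{\sigma'}\le L/2$. In a failure, the martingale
part of $r$ falls by at least $L/2$ between $\sigma$ and $\sigma'$. Its steps
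have conditional variance at most $4$, so by Chebyshev's inequality a failure
has conditional probability at most $16C_1T(L)/L^2$. If the attempt does not
fail, then $r_{\sigma'}\ge2L$ or $\sigma'=2n$. Hence
$$
 \tau(2L)\le\tau(L)+C_1T(L)+\tau(2L)/3\qquad\mbox{if } L^2\ge48C_1T(L).
$$
In terms of $\rho=\tau/T$, and since $\frac32\,2^{-a}<0.95$, this gives
$\rho(2L)\le0.95(\rho(L)+C_1)$. If instead $1/2\le L<8$ or $L^2<48C_1T(L)$, then
(\ref{crude}) bounds $\rho(2L)$ by a constant. By halving $L$ repeatedly we
conclude that $\rho\le C_2$ on $[1,L_*]$, where $C_2=C_2(\kappa,C_1)\ge1$.

Split $[n,2n]$ into blocks of $\lceil2C_2T(L)\rceil$ steps. By Markov's
inequality, in each full block $r$ reaches $[L,\infty)$ with conditional
probability at least $1/2$.
\end{proof}

\section{Angular convergence and the exponent}\label{angular}

The next theorem contains (\ref{conj}). There $\nu=3/4$, and $\Theta$ is uniform
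because the law of the walk is invariant under rotations.

\begin{thm}\label{main}
For a bisector walk of order $\gamma$ there is a random unit vector $\Theta$
such that a.s.
$$
 \frac{\log|x_n|}{\log n}\to\nu,\qquad\frac{x_n}{|x_n|}\to\Theta.
$$
Moreover, for all $p\ge1$ and $n\ge1$,
\begin{gather}
 cn^\nu\le\|R_n\|_p\le\Big\|\max_{k\le n}R_k\Big\|_p\le Cn^\nu,\label{size}\\
 \|\alpha_n\|_p\le Cn^{1/2-\nu},\qquad
 \Big\|\max_{k\le n}|x_k-R_k\Theta|\Big\|_p\le Cn^{1/2}.\label{width}
\end{gather}
\end{thm}

The drift bisects the angle between $x_n$ and $z_n$, so it turns these vectors
toward each other. Only the noise can open the angle, and Theorem \ref{lower}
says that the vectors are too long for the noise to turn them quickly. We will
use Burkholder's inequality in the following form: for martingale differences
$d_k$ and $p\ge2$, the supremum of the norms of the partial sums has $L^p$ norm
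at most $C(\sum\|d_k\|_p^2)^{1/2}$.

\begin{proof}
For the upper bounds we may take $p\ge2$ to be an integer. Let $A_n$ be the
event $\min(R_n,D_n)\ge2$. By Theorem \ref{lower}, $\pr[A_n^c]$ decays faster
than any power of $n$. Define
$$
 K_n=|v_n|-v_n\cdot\hat x_n\ge0,\qquad
 \Lambda_n=\begin{cases}(n/D_n)(1+D_n/R_n)^2&\mbox{on }A_n,\\
 n^2&\mbox{on }A_n^c.\end{cases}
$$
On $A_n$ we have $K_n=nD_n(1-\cos\alpha_n)$, and $D_n/R_n\le2+2J_n/R_n$ by
(\ref{DR}). Since $\|J_n\|_p\le C\sqrt n$ for every $p$, Theorem \ref{lower} and
H\"older's inequality give
\begin{equation}\label{Lam}
 \|\Lambda_n\|_p\le Cn^{1-\nu}.
\end{equation}
We claim that $\Delta K_n=\ell_n+\ep_n$, where
\begin{equation}\label{dK}
 \E_n\ell_n\le0,\qquad\ell_n^2\le2K_n\Lambda_n,\qquad|\ep_n|\le C\Lambda_n.
\end{equation}
On $A_n^c$ take $\ell_n=0$, and note that $K_n$ and $K_{n+1}$ lie in $[0,2n^2]$.
On $A_n$, expand the function $|v|-v\cdot\hat x$ along the segment from
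$(v_n,x_n)$ to $(v_n+n\xi_n,x_n+\xi_n)$. The lengths of both vectors change by
at most a factor of $2$ on this segment, so the second order remainder is at
most $Cn(1/D_n+1/R_n+D_n/R_n^2)\le C\Lambda_n$ in absolute value. The linear
term is
$$
 \ell_n=n(\hat z_n-\hat x_n)\cdot\xi_n
 -\frac{nD_n}{R_n}(\hat z_n-\hat x_n\cos\alpha_n)\cdot\xi_n.
$$
By (\ref{radial}), its conditional mean is
$-(nD_n/R_n)h_n(1-\cos\alpha_n)\le0$. Finally,
$|\hat z_n-\hat x_n\cos\alpha_n|^2\le|\hat z_n-\hat x_n|^2=2K_n/(nD_n)$, which
gives the bound on $\ell_n^2$.

Now expand $(K_n+\Delta K_n)^p$ and use (\ref{dK}). Apart from $K_n^p$ and
$pK_n^{p-1}\ell_n$, every term is bounded by a multiple of
$K_n^{p-j}\Lambda_n^j$ for some real $j\in[1,p]$. By Young's inequality,
$$
 \E_nK_{n+1}^p\le K_n^p+C(K_n^{p-1}\Lambda_n+\Lambda_n^p)
 \le(1+1/n)K_n^p+Cn^{p-1}\Lambda_n^p.
$$
By (\ref{Lam}), the sequence $\E K_n^p/n$ therefore increases by at most
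$Cn^{p(2-\nu)-2}$ at step $n$. As $K_1=0$, we get $\|K_n\|_p\le Cn^{2-\nu}$.
On $A_n$ we have $\alpha_n^2\le CK_n/(nD_n)$, so Theorem \ref{lower} gives the
first bound in (\ref{width}).

Since $\gamma(1/2-\nu)=\nu-1$, it follows from (ii) that
$\|m_n\|_p\le Cn^{\nu-1}$. Summing the drifts and applying Burkholder's
inequality to $\xi_k-m_k$ gives the upper bound in (\ref{size}). The lower bound
follows from Theorem \ref{lower}. By Markov's inequality with large $p$, for
each $\ep>0$ the probability that $R_n\notin[n^{\nu-\ep},n^{\nu+\ep}]$ is
summable. This proves that $\log R_n/\log n\to\nu$ a.s.

We turn to the direction. On $A_n$,
$$
 \Delta\hat x_n=\frac{\xi_n-(\xi_n\cdot\hat x_n)\hat x_n}{R_n}+O(R_n^{-2}),
$$
and the conditional mean of the numerator has length $|m_n|\sin(\alpha_n/2)$.
Therefore
$$
 \|\Delta\hat x_n\|_p\le Cn^{-\nu},\qquad
 \|\E_n\Delta\hat x_n\|_p\le C(n^{-1/2-\nu}+n^{-2\nu})\le Cn^{-1/2-\nu}.
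$$
As $\nu>1/2$, the conditional means are a.s.\ absolutely summable and the
martingale part is bounded in $L^2$. So $\hat x_n$ converges a.s.\ to a unit
vector $\Theta$, and
$$
 \Big\|\sup_{k\ge n}|\hat x_k-\Theta|\Big\|_p\le Cn^{1/2-\nu}.
$$
With (\ref{size}), this shows that the maximum of $R_k|\hat x_k-\Theta|$ over
$2^j\le k<2^{j+1}$ has $L^p$ norm at most $C2^{j/2}$. Summing over $j$ completes
the proof of (\ref{width}).
\end{proof}

\section{The scaling limit, $d=2$}\label{limit}

We return to the walk of the introduction and identify the plane with
$\mathbb C$. The two lengths $R_n$, $D_n$ and the signed angle will converge to
a solution of
\begin{equation}\label{sde}
\begin{gathered}
 dX=\frac{|\Phi|}{2\pi}\,dt,\qquad d(tZ)=t\,dX,\\
 d\Phi=\frac1{\sqrt2}\Big(\frac1Z-\frac1X\Big)dB
 -\frac{\Phi|\Phi|}{4\pi}\Big(\frac1Z+\frac1X\Big)dt,
\end{gathered}
\end{equation}
where $B$ is a standard Brownian motion. We consider weak solutions
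$(\Phi_t,X_t,Z_t)$, $t>0$, with values in $H=\{(\ph,x,z)\in\R^3:0<z<x\}$. The
system is singular at time $0$. In place of an initial condition, call a
solution {\bf tame} if the laws of
\begin{equation}\label{U}
 U_{\log t}=(t^{1/4}\Phi_t,\ t^{-3/4}X_t,\ t^{-3/4}Z_t),\qquad t>0,
\end{equation}
form a tight family on $H$.

\begin{thm}\label{scaling}
The system (\ref{sde}) has a tame solution, which is unique in law, and for
which $U$ is stationary. Set $X_0=Y_0=0$ and
$$
 Y_t=-X_t\int_t^\infty\frac1{X_s}
 \Big(\frac{dB_s}{\sqrt2}+\frac{\Phi_s|\Phi_s|}{4\pi}\,ds\Big).
$$
Then, in law for locally uniform convergence on $[0,\infty)$,
$$
 \Big(n^{-3/4}\operatorname{Re}\frac{x_{\lfloor nt\rfloor}}\Theta,\
 n^{-1/2}\im\frac{x_{\lfloor nt\rfloor}}\Theta\Big)_{t\ge0}
 \Longrightarrow(X_t,Y_t)_{t\ge0}.
$$
\end{thm}

Theorems \ref{lower} and \ref{main} provide tightness and keep every
subsequential limit away from the boundary of $H$. Uniqueness holds because on
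the logarithmic time scale the solution has been running forever, and has
forgotten how it started.

\begin{proof}
In this proof $O(n^s)$ denotes a random variable whose $L^p$ norm is at most
$Cn^s$ for every $p$. Let $\ph_n$ and $\omega_n$ be the arguments, in
$(-\pi,\pi]$, of $z_n/x_n$ and $x_{n+1}/x_n$, or $0$ when undefined. Put
$R_n'=1+R_n$ and $D_n'=1+D_n$. We know that $|\ph_n|=\alpha_n=O(n^{-1/4})$, and
that $1/R_n'$ and $1/D_n'$ are $O(n^{-3/4})$.

{\it The lengths.} For $|\xi|\le1$ we have
$0\le|x+\xi|-|x|-\hat x\cdot\xi\le C/(1+|x|)$. Also
$|h_k-\alpha_k/(2\pi)|\le C\alpha_k^2$. So (\ref{rec}), (\ref{radial}) and
Burkholder's inequality give
\begin{equation}\label{lengths}
\begin{aligned}
 \max_{j\le n}\Big|R_j-\frac1{2\pi}\sum_{k<j}|\ph_k|\Big|&=O(n^{1/2}),\\
 \max_{j\le n}\Big|jD_j-\frac1{2\pi}\sum_{k<j}k|\ph_k|\Big|&=O(n^{3/2}).
\end{aligned}
\end{equation}

{\it The angles.} By (\ref{rec}), $z_{n+1}$ is a positive multiple of
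$z_n+\xi_n$. On the event $A_n\cap\{\alpha_n\le\pi/2\}$, each of $x_n$ and $z_n$
turns by at most $\pi/6$ in one step, so
$$
 \omega_n=\im\log(1+\xi_n/x_n),\qquad
 \Delta\ph_n=\im\log(1+\xi_n/z_n)-\omega_n.
$$
The probability of the complementary event decays faster than any power of $n$.
Define the martingale differences
$$
 \beta_n=\im\big((\xi_n-m_n)\overline{\hat x_n}\,\big),\qquad
 \beta_n'=\im\big((\xi_n-m_n)\overline{\hat z_n}\,\big)-\beta_n.
$$
Then $|\beta_n|\le2$ and $|\beta_n'|\le2\alpha_n$. The law of the step is within
$\alpha_n/(2\pi)$ of uniform in total variation, so
$\E_n\beta_n^2=1/2+O(n^{-1/4})$. The direction of $m_n$ is
$\hat x_ne^{i\ph_n/2}=\hat z_ne^{-i\ph_n/2}$, and
$|m_n|\sin(\ph_n/2)=\ph_n|\ph_n|/(4\pi)+O(n^{-3/4})$. Expanding the logarithms
to first order, we obtain
\begin{align}
 \omega_n&=\frac1{R_n'}\Big(\beta_n+\frac{\ph_n|\ph_n|}{4\pi}\Big)
 +O(n^{-3/2}),\label{om}\\
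 \Delta\ph_n&=\Big(\frac1{D_n'}-\frac1{R_n'}\Big)\beta_n
 -\frac{\ph_n|\ph_n|}{4\pi}\Big(\frac1{D_n'}+\frac1{R_n'}\Big)
 +\frac{\beta_n'}{D_n'}+O(n^{-3/2}).\label{dphi}
\end{align}
By (\ref{om}), the series $\theta_n=-\sum_{k\ge n}\omega_k$ converges a.s.\ and
is $O(n^{-1/4})$. For $n\ge1$ we have $x_n/\Theta=R_ne^{i\theta_n}$.

{\it Subsequential limits.} With $k=\lfloor nt\rfloor$, let
\begin{gather*}
 \Phi^n_t=n^{1/4}\ph_k,\qquad \Psi^n_t=n^{1/4}\theta_k,\qquad
 B^n_t=\sqrt{2/n}\,\sum_{j<k}\beta_j,\\
 X^n_t=n^{-3/4}R_k',\qquad Z^n_t=n^{-3/4}D_k'.
\end{gather*}
Fix a compact interval $I\subset(0,\infty)$. By (\ref{om}), (\ref{dphi}) and
Burkholder's inequality, the increments of $\Phi^n$, $\Psi^n$ and $B^n$ between
points $s,t\in I\cap n^{-1}\mathbb Z$ have $L^p$ norm at most $C_I|t-s|^{1/2}$.
For $B^n$ this holds down to time $0$. Kolmogorov's criterion and
(\ref{lengths}) show that the five processes are jointly tight, with continuous
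limits on $(0,\infty)$. Let $(\Phi,\Psi,B,X,Z)$ be a subsequential limit.

By Fatou's lemma, the variables $t^{1/4}\Phi_t$, $t^{1/4}\Psi_t$,
$(t^{-3/4}X_t)^{\pm1}$ and $(t^{-3/4}Z_t)^{\pm1}$ are bounded in every $L^p$,
uniformly in $t>0$. The first two equations of (\ref{sde}) follow from
(\ref{lengths}). Thus $X_t$ and $tZ_t$ are nondecreasing, tend to $0$ at $0$,
and a.s.\ are positive for all $t>0$. Integration by parts gives
\begin{equation}\label{bary}
 X_t-Z_t=\frac1t\int_0^tX_s\,ds\ge\frac{X_{t/2}}2.
\end{equation}
So $(\Phi,X,Z)$ stays in $H$, and the family (\ref{U}) is tight on $H$.

The martingales $B^n$ and $(B^n)^2-\langle B^n\rangle$ are bounded in $L^2$ at
each fixed time, and $\langle B^n\rangle_t\to t$ in $L^1$. By L\'evy's theorem,
$B$ is a Brownian motion in the filtration of $(\Phi,X,Z,B)$. After summation
over $nI$ and multiplication by $n^{1/4}$, the last term of (\ref{om}) and the
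last two terms of (\ref{dphi}) contribute $O(n^{-1/4})$, uniformly over partial
sums. The drift terms are Riemann sums. For the terms containing $\beta_n$ we
use a theorem of Kurtz and Protter \cite[Theorem 2.2]{KP}: if adapted
c\`adl\`ag integrands and martingale integrators converge jointly in law in the
Skorokhod topology, and the expected quadratic variations are bounded at each
time, then the stochastic integrals converge jointly with them. We conclude
that the third equation of (\ref{sde}) holds, and that
$$
 d\Psi=\frac1X\Big(\frac{dB}{\sqrt2}+\frac{\Phi|\Phi|}{4\pi}\,dt\Big).
$$
The moment bounds show that the integral defining $Y$ converges a.s., and that
$\Psi_t\to0$ in probability as $t\to\infty$. Hence $X\Psi=Y$.

{\it Identification.} We have constructed a tame solution. For any tame
solution, the process $U$ satisfies equation (\ref{log}) below, with
$dW_s=e^{-s/2}dB_{e^s}$. By Lemma \ref{unique} its law is uniquely determined.
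The lemma applies equally to the time shifts of $U$, so $U$ is stationary.
Since $1/Z-1/X>0$, we can recover $B$, and hence $\Psi$ and $Y$, from
$(\Phi,X,Z)$. So all subsequential limits have the same law.

The identity $x_k/\Theta=R_ke^{i\theta_k}$ now gives the stated convergence on
compact subsets of $(0,\infty)$. By (\ref{size}) and (\ref{width}), the suprema
of the two rescaled coordinates over $[0,\delta]$ have expectation at most
$C\delta^{3/4}$ and $C\delta^{1/2}$, uniformly in $n$. The limit inherits these
bounds, and the convergence extends to $[0,\infty)$.
\end{proof}

It remains to prove uniqueness. We follow the usual route to ergodicity for a
degenerate diffusion, as in \cite{MSH}: find one point near which the process
is smoothing, and show that it can be approached from everywhere. The drift is
not smooth at $\ph=0$, so we pick the point away from this plane.

\begin{lemma}\label{unique}
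Let $U_s=(\ph_s,x_s,z_s)$, $s\in\R$, be an $H$-valued weak solution of
\begin{equation}\label{log}
\begin{gathered}
 d\ph=\frac1{\sqrt2}\Big(\frac1z-\frac1x\Big)dW+
 \Big[\frac\ph4-\frac{\ph|\ph|}{4\pi}\Big(\frac1z+\frac1x\Big)\Big]ds,\\
 dx=\Big(\frac{|\ph|}{2\pi}-\frac{3x}4\Big)ds,\qquad
 dz=\Big(\frac{|\ph|}{2\pi}-\frac{7z}4\Big)ds,
\end{gathered}
\end{equation}
where $W$ is a Brownian motion. If the laws of $U_s$, $s\in\R$, are tight on
$H$, then the law of the process $U$ is uniquely determined.
\end{lemma}

\begin{proof}
The coefficients are locally Lipschitz on $H$. A solution started in $H$
satisfies
\begin{equation}\label{inside}
 z_s\ge z_0e^{-7s/4},\qquad x_s-z_s\ge(x_0-z_0)e^{-3s/4},\qquad s\ge0.
\end{equation}
So the diffusion coefficient is bounded on bounded time intervals. The drift of
$\ph$, multiplied by $\ph$, is at most $\ph^2/4$. Hence there is no explosion,
and every solution is a Markov process with the same semigroup $P_s$ on $H$.
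Write $\tv$ for total variation distance, normalized to be at most $1$. We show
that for every compact $S\subset H$ there are $s_0,\lambda>0$ with
\begin{equation}\label{doeblin}
 \tv(P_{s_0}(u,\cdot),P_{s_0}(u',\cdot))\le1-\lambda,\qquad u,u'\in S.
\end{equation}

{\it Smoothing.} Let $u_*=(1,2/(3\pi),2/(7\pi))$, and let $O$ be a ball about
$u_*$ whose closure lies in $H\cap\{\ph>0\}$. Define an equation on $\R^3$ that
agrees with (\ref{log}) on $O$ as follows. Replace $|\ph|$ by $\ph$ in the
equations for $x$ and $z$. Extend the two coefficients of the equation for
$\ph$ from $O$ to smooth functions that are constant outside a compact set,
keeping the diffusion coefficient positive.

Let $\mathcal V_1$ be the diffusion vector field of this equation and
$\mathcal V_0$ its Stratonovich drift. Then $\mathcal V_1$ is a nonzero multiple
of $\partial_\ph$. Modulo $\partial_\ph$, the bracket
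$[\mathcal V_1,\mathcal V_0]$ is a nonzero multiple of $\partial_x+\partial_z$.
Modulo these two directions, $[[\mathcal V_1,\mathcal V_0],\mathcal V_0]$ is a
nonzero multiple of $3\partial_x+7\partial_z$. So the three fields span $\R^3$ at
every point, and all derivatives of $\mathcal V_0$ and $\mathcal V_1$ are
bounded. Under these conditions H\"ormander's theorem \cite[Section 1]{H} says
that the semigroup maps bounded functions to continuous ones. The product of
two kernels with this property is continuous in total variation
\cite[Chapter 1, \S5]{R}. Thus the law of the modified process at any positive
time depends continuously, in total variation, on its starting point.

Choose $s_1>0$ so that, from any point of the ball about $u_*$ of half the
radius of $O$, the probability of leaving $O$ by time $s_1$ is at most $1/8$.
The original and modified processes agree until they leave $O$. So there is a
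ball $O'\subset O$ about $u_*$, of radius $4\delta<1$, such that
\begin{equation}\label{local}
 \tv(P_{s_1}(u,\cdot),P_{s_1}(u',\cdot))\le\tfrac18+\tfrac14+\tfrac18=\tfrac12,
 \qquad u,u'\in O'.
\end{equation}

{\it Reaching $O'$.} Start at $u\in S$. Let $\psi_s$ move linearly from $\ph_0$
to $1$ during $[0,1]$ and then stay at $1$. If $\ph$ is replaced by $\psi$ in
the equations for $x$ and $z$, their solution converges to
$(2/(3\pi),2/(7\pi))$, uniformly in $u\in S$. Fix a time $s_2\ge1$ at which it
is within $\delta$ of this point for all $u\in S$. Let $w=\ph-\psi$, and let
$\sigma$ be the first time that $|w|=\delta$. Up to time $\sigma$, each of $x$
and $z$ stays within $\delta$ of the solution driven by $\psi$. So
$\sigma>s_2$ implies $U_{s_2}\in O'$.

By (\ref{inside}), until time $\min(\sigma,s_2)$ the process stays in a compact
subset of $H$ that does not depend on $u$. There $w$ has bounded drift, and its
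diffusion coefficient is bounded above and away from $0$. By It\^o's formula,
the drift of $\chi=(\delta^2-w^2)^2$ is at least
$cw^2-C(\delta^2-w^2)\ge-C'\chi$, with constants depending on $S$ and $\delta$.
Thus $e^{C's}\chi_s$, stopped at $\min(\sigma,s_2)$, is a submartingale. Since
$\chi\le\chi_0$ up to this time and $\chi_\sigma=0$, we get
$P_{s_2}(u,O')\ge\pr[\sigma>s_2]\ge e^{-C's_2}$. Together with (\ref{local}),
this proves (\ref{doeblin}) with $s_0=s_1+s_2$ and $\lambda=e^{-C's_2}/2$.

{\it Conclusion.} Let $\mu_s,\mu_s'$ be the marginals of two solutions as in the
statement, and let $\eta_s=\tv(\mu_s,\mu_s')$. Given $\ep>0$, choose a compact
$S$ to which all these measures give mass at least $1-\ep$. The positive and
negative parts of $\mu_s-\mu_s'$ each have mass $\eta_s$, of which at least
$\eta_s-\ep$ lies in $S$. By (\ref{doeblin}),
$$
 \eta_{s+s_0}-\ep\le(1-\lambda)(\eta_s-\ep).
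$$
Iterating from the distant past gives $\eta_s\le\ep$. So $\mu_s=\mu_s'$ for all
$s$, and the Markov property finishes the proof.
\end{proof}

The limit is not deterministic. The proof of Theorem \ref{scaling} shows that
$$
 n^{-3/4}|x_n|\Longrightarrow X_1,\qquad |g_n|/|x_n|\Longrightarrow1-Z_1/X_1.
$$
If either limit were constant, then stationarity of $U$ and (\ref{bary}) would
give $X_t=ct^{3/4}$ or $\int_0^tX_s\,ds=ctX_t$ for all $t$. In both cases
$|\Phi|=2\pi X'$ would be smooth, whereas it has positive quadratic variation.
In particular, the barycenter does not settle at $4/7$ of the way from $o$ to
$x_n$, as it would for an exact power law. Likewise $Y/X$ has positive
quadratic variation, so the width $n^{1/2}$ in (\ref{width}) is of the right
order for the planar walk.

\section{Questions}

\begin{ques}
Can the law of $X_1$ be computed? For the simplified diffusion of \cite{BCMW}
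the corresponding limit is a multiple of $(\int_0^1|B_s|\,ds)^{1/2}$.
\end{ques}

\begin{ques}
What are the almost sure upper and lower envelopes of $n^{-3/4}|x_n|$ for the
planar walk? Is the exponent $a=4/5$ in (\ref{small}) sharp?
\end{ques}

\begin{ques}
Does the analogue of Theorem \ref{scaling} hold for the walk in $\R^d$ that
avoids a cap, with $\Phi$ taking values in $\R^{d-1}$?
\end{ques}

\end{document}
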